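\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\mathop{\rm Op}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\cC}{{\cal C}}

\begin{document}

\title{The semiclassical limit of quantum gravity in a reference frame\\ and the purity of matter states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When time is introduced into quantum gravity by a reference frame, as in the extended phase space approach or in the Kucha\v r -- Torre model, one looks for a Schr\"odinger equation for matter with corrections of the order $1/M$, where $M\propto 1/G$. The known corrections depend on the gauge and on additional assumptions. We consider an expanding isotropic universe with finitely many modes of a scalar field, and make none of these assumptions. We prove that, at a given time of the frame, no wave function of matter is accurate through the order $1/M$, because matter loses purity in this very order. This holds for every gauge $N=f(a,t)$ and every semiclassical state, however squeezed or correlated. The only exception is a massless homogeneous field in the gauge $N\propto a^3$. We express the smallest possible loss by a variational formula and bound it from below independently of the gauge. For $n$ short wave modes in the vacuum state, the optimum over all gauges and states is found exactly. It equals $(n\hbar G/3c^2)\int d\tau/{\rm Vol}(\tau)$, where $\tau$ is proper time and ${\rm Vol}$ is the volume of the universe.
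\end{abstract}

\section{Introduction}

Quantum field theory on a classical spacetime is expected to be the first term of an expansion of quantum gravity in $1/M$, where $M$ is proportional to the square of the Planck mass. Kiefer and Singh \cite{KS} obtained the next term from the Wheeler -- DeWitt equation, with the geometry serving as a clock. Their corrections seemed to violate unitarity. The question was studied further in \cite{KW}, and Chataignier and Kr\"amer \cite{CK,Chat} showed that the corrected evolution is unitary in a suitable inner product.

Time can also be supplied by a reference frame. This is done in the Kucha\v r -- Torre model \cite{KT} and in the extended phase space approach \cite{SSV}, where gravity and matter together obey a temporal Schr\"odinger equation. Maniccia and Montani \cite{MM} derived a Hermitian correction for matter in the Kucha\v r -- Torre model, assuming that the wave function of matter depends weakly on the metric. Ayala O\~na, Kalmykov, Kislyakova and Shestakova \cite{AKKS} compared the three approaches for an isotropic universe (see also \cite{AKS}). They found that the corrections depend on the gauge and on assumptions which the theory does not dictate. They asked for better principles of derivation, and expressed the hope that the corrections could distinguish the approaches. The recent review \cite{Shest} reports the same ambiguity.

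These works look for a wave function of matter. However, in a theory with a reference frame, matter at the time $t$ is described by a density matrix, which is determined by the total state with no assumptions at all. A wave function can replace it through the order $1/M$ only if it is pure through this order. We shall therefore study its purity.

It is known that purity can be lost. Bergeron, Ma\l kiewicz and Peter \cite{BMP} showed that a product state of background and perturbations becomes entangled in a bouncing model with a fluid. The spreading of a quantum clock was estimated by Salecker and Wigner \cite{SW}, and Gambini, Porto and Pullin \cite{GPP} argued that it causes decoherence. An uncertainty relation between the energy of matter and relational time is given in \cite{Yok}. Rigorous upper bounds on the error of a product approximation can be found in \cite{BCFLL}. These results leave open whether the loss can be avoided. Squeezed states are able to beat simple spreading estimates \cite{Yuen}, initial correlations may cancel those which arise later, and the gauge function can be adjusted to the state.

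We shall show that the loss cannot be avoided by these means, and find how small it can be made. Let $\cE(t)$ be one minus the largest eigenvalue of the density matrix of matter. In a given gauge, we determine the smallest value of $M\max_t\cE(t)$ in the limit $M\to\infty$, over all states that have a classical limit. We then minimize over gauges and prove that the result is positive, unless the field is massless and homogeneous. For $n$ short wave modes in the vacuum state and an interval $T$ of proper time, the minimum of $\max_t\cE$ in the leading order is
\begin{equation}
\label{main}
\frac{n\hbar G}{3c^2}\int_0^T\frac{d\tau}{{\rm Vol}(\tau)}.
\end{equation}
It contains neither the wave numbers nor the mass of the field. To our knowledge, neither a lower bound valid for all states and gauges nor the optimal value (\ref{main}) has been obtained before.

In Section 2, we describe the model and the class of states. In Section 3, we solve the problem in a fixed gauge. Section 4 deals with the dependence on the gauge and contains the derivation of (\ref{main}). The consequences and the limitations of the results are discussed in Section 5.

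\section{The Schr\"odinger equation in a reference frame and the classical background}

We put $\hbar=c=1$ and consider an isotropic universe with the scale factor $a$, the lapse function $N$ and the spatial volume ${\rm Vol}={\cal V}a^3$. The gravitational kinetic term in the Lagrangian is $-Ma\dot a^2/2N$. With the usual normalization of the Einstein action,
\begin{equation}
\label{M}
M=\frac{3{\cal V}}{4\pi G}.
\end{equation}
We write $\eps=1/M$. Matter consists of $n$ real modes of a minimally coupled scalar field,
\begin{equation}
\label{Hm}
H_m(a)=\sum_{j=1}^n\left[\frac{\pi_j^2}{2a^3}+\frac12\left(ak_j^2+a^3m^2\right)\phi_j^2\right],
\qquad \pi_j=-i\frac{\partial}{\partial\phi_j}.
\end{equation}
In the gauge $N=f(a,t)$, with $f$ smooth and positive, the total wave function satisfies
\begin{equation}
\label{SE}
i\frac{\partial\Psi}{\partial t}=H\Psi,\qquad
H=\frac1{2M}\frac{\partial}{\partial a}\frac fa\frac{\partial}{\partial a}+MfV(a)+fH_m(a)+\frac1MW(a,t).
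\end{equation}
The measure is $da\,d^n\phi$. The functions $V$ and $W$ are smooth and real, and $W$ accounts for the operator ordering. None of $f$, $V$, $W$ depends on $M$.

For $f=f(a)$, $V=-a/2$, $n=1$ and $k_1=0$, Eq.~(\ref{SE}) is the physical Schr\"odinger equation of \cite{AKKS}, with the square root of the measure $a^2/f$ absorbed in $\Psi$. For $f=1$ it is the homogeneous Kucha\v r -- Torre equation. We call the gauges $f(a)$ static.

By a solution we mean a weak solution of unit norm, the test functions being smooth, compactly supported in $a>0$ and of the Schwartz class in $\phi$. Thus, any boundary conditions that conserve probability are allowed. In a static gauge $H$ is real and symmetric, so it has self-adjoint extensions, and solutions exist for all initial data.

Let $p=p_a/M$ and $z=(a,p)$. The classical gravitational field has the Hamiltonian $f\cC$, where
\begin{equation}
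\cC(a,p)=V(a)-\frac{p^2}{2a},\qquad \{a,p\}=1.
\end{equation}
We fix an expanding solution with $\cC=0$,
\begin{equation}
\label{bg}
av^2=2V(a),\qquad v=\frac{da}{d\tau}=-\frac pa>0,\qquad 0\le\tau\le T,
\end{equation}
and denote its initial point by $z_0$. The time of the frame is given by $dt=d\tau/f$, $t(0)=0$, and the frame is supposed to cover the whole interval. All maxima over time refer to this interval, and a prime denotes $d/d\tau$.

As noticed in \cite{AKKS}, there is no real solution for $V=-a/2$. One appears if there is a cosmological constant, $V=(H_0^2a^3-a)/2$. One may also take a nonzero value $Me$ of the Hamiltonian in a static gauge, which amounts to replacing $V$ by $V-e/f$. Both cases are included, since $V$ is arbitrary.

Let $\rho(t)=\Tr_a|\Psi(t)\rangle\langle\Psi(t)|$ be the density matrix of matter, and let $\chi$ be a unit Schwartz vector. We say that a family of solutions, one for each $M$, is {\it semiclassical} if, at $t=0$ and for $M\to\infty$,
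\begin{enumerate}
\item the distributions of $a$ and $p$ concentrate at the coordinates of $z_0$;
\item $\langle\chi,\rho(0)\chi\rangle\to1$.
\end{enumerate}
These conditions say only that the classical background and the initial state of matter exist in the limit. We require no rate of convergence, no bounds on moments, and no product or WKB form of $\Psi$.

The quantity of interest is
\begin{equation}
\label{E}
\cE(t)=1-\max_{\|\xi\|=1}\langle\xi,\rho(t)\xi\rangle.
\end{equation}
By the Schmidt decomposition, $\sqrt{\cE(t)}$ is the distance from $\Psi(t)$ to the set of product vectors, and $1-\Tr\rho^2=2\cE+{\cal O}(\cE^2)$. Any proposed wave function $\xi$ of matter predicts the value 1 for the projector on $\xi$, whereas the true value is at most $1-\cE$. Hence $\cE$ is a lower bound on the error of {\it every} Schr\"odinger equation for matter, whatever its corrections are.

\section{The semiclassical program without additional assumptions}

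We shall use the Weyl quantization $\Op(b)$, in which $p$ becomes $-i\eps\,\partial/\partial a$. Consider symbols supported in a fixed compact set, with uniformly bounded derivatives, whose values are bounded operators between Hilbert spaces. The following estimates in the operator norm are standard \cite{Zw,PST}:
\begin{equation}
\label{calc}
\begin{gathered}
\Op(b)\Op(\tilde b)=\Op(b\tilde b)+{\cal O}(\eps),\qquad
\|\Op(b)\|\le\sup\|b\|+o(1),\\
[\Op(h),\Op(b)]=i\eps\Op(\{h,b\})+{\cal O}(\eps^3)\quad\mbox{for scalar }h.
\end{gathered}
\end{equation}
The product and commutator formulas remain valid if one factor is a polynomial in $p$ with smooth coefficients localized in $a$. For symbols with disjoint supports, the product is smaller than any power of $\eps$. Condition 1 implies that
\begin{equation}
\label{conc}
\left\|\left(\Op(b)-b(z_0)\right)\Psi(0)\right\|\to0
\end{equation}
for scalar $b$, where $\Psi$ is extended by zero to $a\le0$. Inner products are antilinear in the first argument.

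\subsection{The orders ${\cal O}(M)$ and ${\cal O}(M^0)$}

Let $\Phi_t$ be the flow of $f\cC$. For $z$ near $z_0$, let $U_z(t)$ be the evolution operator of matter with the Hamiltonian $fH_m$ taken along the trajectory $\Phi_tz$. Since $H_m$ is quadratic, $U_z(t)$ and its inverse preserve the Schwartz space and depend smoothly on $z$ and $t$ there. We put
\begin{equation}
U(t)=U_{z_0}(t),\qquad R_t(z)=U(t)^\dagger U_z(t).
\end{equation}

We need a form of the Egorov theorem for systems \cite{PST,BG} which is insensitive to boundary conditions. Take a smooth Schwartz-valued symbol $\omega_0$ supported near $z_0$, and define $\omega_t(\Phi_tz)=U_z(t)\omega_0(z)$. It satisfies
\begin{equation}
\label{transp}
i\frac{\partial\omega_t}{\partial t}=i\{f\cC,\omega_t\}+fH_m\omega_t.
\end{equation}
Let $\Omega_t=\beta(a)\Op(\omega_t)$, where $0\le\beta\le1$ is a cutoff in $a>0$ equal to 1 near all the trajectories involved. This operator maps $L^2(\mathbb R)$ to test functions. Let $S(t)$ be the unitary evolution on $L^2(\mathbb R)$ generated by $M\Op(h)$, where $h$ is real, compactly supported and equal to $f\cC$ near these trajectories. The Hamiltonian (\ref{SE}) is $M\Op(f\cC)+fH_m$ up to a function of the order $\eps$. Therefore, (\ref{calc}) and (\ref{transp}) give
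\begin{equation}
\label{approx}
\left(i\frac{\partial}{\partial t}-H\right)\Omega_tS(t)={\cal O}(\eps).
\end{equation}
Using $\Omega_tS(t)\psi$ as a test function, we obtain for every solution
\begin{equation}
\label{Egorov}
\Omega_t^\dagger\Psi(t)=S(t)\,\Omega_0^\dagger\Psi(0)+{\cal O}(\eps).
\end{equation}
In a static gauge, the Duhamel formula also gives $e^{-iHt}\Omega_0=\Omega_tS(t)+{\cal O}(\eps)$. The same calculation without matter yields $S^\dagger\Op(b\circ\Phi_t^{-1})S=\Op(b)+{\cal O}(\eps)$. All the errors are uniform in time.

\subsection{The order ${\cal O}(M^{-1/2})$}

The deviations from $z_0$ enter first through the derivative of $R_t(z)$. To find it, we linearize the classical equations in the variables
\begin{equation}
y=\frac{\delta a}v,\qquad c=\delta\cC,\qquad \{y,c\}=1.
\end{equation}
Define $F(\tau)$, $s(\tau)$ and $\Gamma(\tau)$ along the background by
\begin{equation}
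\label{F}
\frac{F'}F=\frac vf\frac{\partial f}{\partial a},\quad F(0)=1;\qquad
ds=\frac{d\tau}{av^2};\qquad \Gamma(\tau)=\int_0^\tau\frac{ds}{F^2}.
\end{equation}
In a static gauge, $F=f(a(\tau))/f(a(0))$. The equation $d\cC/dt=-\cC v\,\partial f/\partial a$ shows that $Fc$ is constant. From $\cC=V-av^2/2$ we have $\delta v=(v'/v)\delta a-c/(av)$. Then $da/dt=fv$ gives $y'=(F'/F)y-c/(av^2)$, so that
\begin{equation}
\label{y}
y=F\,(y_0-\Gamma c_0).
\end{equation}

Let $H_I(\tau)=U^\dagger H_m(a(\tau))U$, and note that $H_I'=vU^\dagger(\partial H_m/\partial a)U$. We have
\[
U^\dagger\,\delta(fH_m)\,U\,dt=\left(\frac{F'}FH_I+H_I'\right)y\,d\tau=(FH_I)'\,(y_0-\Gamma c_0)\,d\tau.
\]
Introduce the projector $P=1-|\chi\rangle\langle\chi|$ and the vector
\begin{equation}
\label{u}
u(\tau)=PH_I(\tau)\chi.
\end{equation}
Its norm is the uncertainty of the energy of matter on the classical background. It does not depend on the gauge. First order perturbation theory gives
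\begin{equation}
\label{dR}
P\,\delta R_t\,\chi=-i\int_0^\tau(y_0-\Gamma c_0)\,(Fu)'\,d\tau.
\end{equation}

This leads us to the following problem. For complex numbers $\zeta_0$, $\zeta_1$ and a vector $r\perp\chi$, put
\begin{equation}
\label{Z}
Z(\tau)=r+\int_0^\tau(\zeta_0+\Gamma\zeta_1)(Fu)'\,d\tau,\qquad
\im(\bar\zeta_0\zeta_1)=-\frac12,
\end{equation}
and define
\begin{equation}
\label{Df}
D_f=\inf_{\zeta_0,\zeta_1,r}\ \max_\tau\|Z(\tau)\|^2.
\end{equation}
As we shall see, $\zeta_0$ and $\zeta_1$ describe the gravitational wave packet, and $r$ describes its initial correlation with matter.

Suppose that $\Pi$ is an orthogonal projector and $\Pi(Fu)'\not\equiv0$. Since $\Gamma$ is strictly increasing, the functions $\int_0^\tau\Pi(Fu)'d\tau$ and $\int_0^\tau\Gamma\,\Pi(Fu)'d\tau$ are linearly independent. Their Gram matrix in $L^2(0,T)$ is positive definite. Hence, for any vectors $\hat\zeta_0$, $\hat\zeta_1$ of any Hilbert space,
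\begin{equation}
\label{coerc}
\|\hat\zeta_0\|+\|\hat\zeta_1\|\le C_\Pi\max_\tau
\left\|\int_0^\tau(\hat\zeta_0+\Gamma\hat\zeta_1)\otimes\Pi(Fu)'\,d\tau\right\|.
\end{equation}
The same constant serves for all larger projectors. The constraint in (\ref{Z}) implies $|\zeta_0\zeta_1|\ge1/2$. Therefore, $D_f=0$ if and only if $Fu$ is constant.

\subsection{The order ${\cal O}(M^{-1})$ for wave packets}

Take a static gauge and the data (\ref{Z}) with $r$ in the Schwartz space. Such $r$ are dense among the vectors orthogonal to $\chi$. The linear functions $y_0$, $c_0$ of $z-z_0$ become operators with $[\hat y_0,\hat c_0]=i\eps$. Because of the constraint in (\ref{Z}), the relations
\[
\hat y_0=\sqrt\eps\,(\zeta_0\hat b^\dagger+\bar\zeta_0\hat b),\qquad
-\hat c_0=\sqrt\eps\,(\zeta_1\hat b^\dagger+\bar\zeta_1\hat b)
\]
define an operator with $[\hat b,\hat b^\dagger]=1$. Let $\psi^{(0)}$ be its Gaussian vacuum and $\psi^{(1)}=\hat b^\dagger\psi^{(0)}$. We choose $\Psi(0)$ to be
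\[
\beta(a)\left(\psi^{(0)}\otimes\chi-i\sqrt\eps\,\psi^{(1)}\otimes r\right),
\]
normalized to one. This is a semiclassical family.

Let $\kappa(z)$ be a cutoff equal to 1 near $z_0$. We apply the formulas following (\ref{Egorov}) to $\omega_0=\kappa\chi$ and $\omega_0=\kappa r$, and expand the symbols about $z_0$. On $\psi^{(0)}$ and $\psi^{(1)}$, a Taylor remainder of degree $l$ is ${\cal O}(\eps^{l/2})$. Using (\ref{dR}), we get
\begin{align*}
(S^\dagger\otimes U^\dagger)\Psi(t)
&=\Op(\kappa R_t\chi)\psi^{(0)}-i\sqrt\eps\Op(\kappa R_tr)\psi^{(1)}+{\cal O}(\eps)\\
&=\psi^{(0)}\otimes\chi+\sqrt\eps\,\psi^{(1)}\otimes\left(\alpha(\tau)\chi-iZ(\tau)\right)+{\cal O}(\eps),
\end{align*}
with a bounded scalar $\alpha$. The second Schmidt coefficient of the explicit terms is $\sqrt\eps\,\|Z\|(1+{\cal O}(\eps))$. Consequently,
\begin{equation}
\label{packet}
\cE(t)=\frac1M\|Z(\tau)\|^2+{\cal O}(M^{-3/2}).
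\end{equation}

\subsection{The order ${\cal O}(M^{-1})$ for arbitrary states}

We now prove that no semiclassical family does better than these packets. The difficulty is that the width of a general state may tend to zero at any rate. We shall deduce that its relevant part has the width $M^{-1/2}$ from the smallness of $\cE$ itself.

The gauge need not be static. Let $L=\liminf M\max_t\cE(t)$. We may suppose that $L$ is finite and is the limit along a sequence of $M$. We may also suppose that $(Fu)'\not\equiv0$, since otherwise $D_f=0$.

Choose an orthonormal basis $e_0=\chi,e_1,e_2,\ldots$ of Schwartz vectors. Let $\Pi$ project on $e_1,\ldots,e_d$, with $d$ so large that $\Pi(Fu)'\not\equiv0$, and let $\hat\Pi=\Pi+|\chi\rangle\langle\chi|$. The operator $\hat\Pi R_t(z)$ is smooth in $z$ in the operator norm, because $R_t(z)^\dagger e_j$ is smooth. Take a cutoff $0\le\kappa\le1$, equal to 1 near $z_0$ and supported in a ball of small radius $\delta$ about it. Below, the constants $C$ do not depend on $\delta$, $M$ or $t$. The symbol $o(1)$ refers to $M\to\infty$ at fixed $d$ and $\delta$.

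Apply (\ref{Egorov}) to $\omega_0=\kappa R_t^\dagger e_j$, $j=0,\ldots,d$, for which $\omega_t=(\kappa\circ\Phi_t^{-1})\,U(t)e_j$. We find
\begin{equation}
\label{Xi}
\Xi_t\equiv\Op(\kappa\hat\Pi R_t)\Psi(0)
=\left[S^\dagger\Op(\kappa\circ\Phi_t^{-1})\beta\otimes\hat\Pi U^\dagger\right]\Psi(t)+{\cal O}(\eps).
\end{equation}
The operator in brackets is a tensor product of norm at most $1+o(1)$. Thus, $\Xi_t$ lies within the distance
\begin{equation}
\label{gamma}
\gamma=\sqrt\eps\,\left(\sqrt L+o(1)\right)
\end{equation}
of a product vector.

Next we expand $\Xi_t$. By the Schmidt decomposition and condition 2,
\[
\Psi(0)=\psi\otimes\chi_M+\Psi_1,\qquad\|\Psi_1\|\le C\sqrt\eps,\qquad\|\chi_M\|=1,\qquad\chi_M\to\chi,
\]
and $\psi$ satisfies (\ref{conc}). With $(z^1,z^2)=(a,p)$, put
\[
\psi_0=\Op(\kappa)\psi,\qquad \xi_j=\Op\left(\kappa\,(z^j-z_M^j)\right)\psi,
\]
where the real numbers $z_M^j$ are fixed by $\re\langle\psi_0,\xi_j\rangle=0$. Write $\|\xi\|=\|\xi_1\|+\|\xi_2\|$. By (\ref{conc}), $\|\psi_0\|\to1$, $z_M\to z_0$ and $\|\xi\|\to0$. The imaginary parts of the inner products are expectation values of commutators, so (\ref{calc}) and (\ref{conc}) give
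\begin{equation}
\label{comm}
\langle\psi_0,\xi_j\rangle={\cal O}(\eps),\qquad
\im\langle\xi_1,\xi_2\rangle=\frac\eps2\,(1+o(1)).
\end{equation}

Let $b_t(z)=\hat\Pi R_t(z)\chi_M$ and $g_j(t)=\hat\Pi\,\partial_jR_t(z_0)\chi$. The Taylor formula reads
\[
b_t(z)=b_t(z_M)+\sum_j(z^j-z_M^j)\left(g_j(t)+\mu_{j,t}(z)\right).
\]
Here $\mu_{j,t}$ has uniformly bounded derivatives, and $\|\mu_{j,t}\|\le C\delta+o(1)$ in the ball of radius $2\delta$. Take a cutoff $0\le\tilde\kappa\le1$ supported in this ball and equal to 1 on the support of $\kappa$. By (\ref{calc}), the contribution of $\mu_{j,t}$ to $\Xi_t$ is $\Op(\tilde\kappa\mu_{j,t})\xi_j+{\cal O}(\eps)$. In the term with $\Psi_1$ we use $\|\hat\Pi R_t(z)-\hat\Pi\|\le C\delta$. Altogether,
\begin{equation}
\label{Y}
\Xi_t=\psi_0\otimes b_t(z_M)+Y_t,\qquad
Y_t=\sum_j\xi_j\otimes g_j(t)+\Op(\kappa)\hat\Pi\Psi_1+E_t,
\end{equation}
where
\[
\|E_t\|\le(C\delta+o(1))\left(\|\xi\|+\sqrt\eps\right).
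\]

Let $Q$ and $Q_t$ project on the orthogonal complements of $\psi_0$ and $b_t(z_M)$, the latter within the range of $\hat\Pi$. Since $b_t(z_M)\to\chi$, we have $Q_t\to\Pi$ uniformly in $t$. Let $\psi_*\otimes\chi_*$ be a product vector within the distance $\gamma$ of $\Xi_t$. It differs from $\psi_0\otimes b_t(z_M)$ by at most $\|Y_t\|+\gamma=o(1)$. Therefore, its norm tends to 1, and both $\|Q\psi_*\|\|\chi_*\|$ and $\|\psi_*\|\|Q_t\chi_*\|$ are at most $\|Y_t\|+\gamma$. Multiplying these two bounds, we obtain
\begin{equation}
\label{rank1}
\|(Q\otimes Q_t)Y_t\|=\|(Q\otimes Q_t)\Xi_t\|\le\gamma+2\left(\|Y_t\|+\gamma\right)^2.
\end{equation}

Now set $\hat\zeta_0=\xi_1/v(0)$ and $\hat\zeta_1=-\partial_a\cC(z_0)\,\xi_1-v(0)\,\xi_2$. This invertible change of variables is the one from $\delta z$ to $(y_0,-c_0)$. We insert (\ref{Y}) into (\ref{rank1}), use (\ref{dR}), and note that $Q\xi_j=\xi_j+{\cal O}(\eps)$ by (\ref{comm}). The result is
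\begin{equation}
\label{key}
\left\|\hat r+\int_0^\tau(\hat\zeta_0+\Gamma\hat\zeta_1)\otimes\Pi(Fu)'\,d\tau\right\|
\le\sqrt{\eps L}+(C\delta+o(1))\left(\|\xi\|+\sqrt\eps\right),
\end{equation}
where $\hat r=i(Q\Op(\kappa)\otimes\Pi)\Psi_1$ does not depend on time. Also, by (\ref{comm}),
\[
\im\langle\hat\zeta_0,\hat\zeta_1\rangle=-\frac\eps2\,(1+o(1)).
\]

The integral in (\ref{key}) is the difference between the vectors at $\tau$ and at $0$. Hence (\ref{coerc}) bounds $\|\xi\|$ by $C$ times the right-hand side of (\ref{key}). For small $\delta$ the term with $\|\xi\|$ can be absorbed, and we conclude that $\|\xi\|\le C\sqrt\eps$.

Take the inner product of the gravitational factor in (\ref{key}) with $\hat\zeta_1/\|\hat\zeta_1\|$, and divide by $\sqrt\eps$. This turns $\hat\zeta_0$, $\hat\zeta_1$ into bounded numbers with
\[
\im(\bar\zeta_0\zeta_1)=\eps^{-1}\im\langle\hat\zeta_0,\hat\zeta_1\rangle\to-\frac12,
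\]
and $\hat r$ into a bounded vector in the range of $\Pi$. Passing to subsequences, we let first $M\to\infty$ and then $\delta\to0$. We obtain data (\ref{Z}) such that $\max_\tau\|\Pi Z\|^2\le L$.

By (\ref{coerc}), these data are bounded uniformly in $d$. Along a subsequence $d\to\infty$, the numbers $\zeta_0$, $\zeta_1$ converge and $r$ converges weakly. The norm cannot increase in a weak limit, so the limiting data satisfy $\max_\tau\|Z\|^2\le L$. Thus $L\ge D_f$. Together with (\ref{packet}), this proves our first result:
\begin{quote}
{\it In any gauge $N=f(a,t)$, every semiclassical family satisfies
\begin{equation}
\label{res1}
\liminf_{M\to\infty}M\max_t\cE(t)\ge D_f.
\end{equation}
In a static gauge, $D_f$ is the infimum of the left-hand side over all such families.}
\end{quote}

\section{The dependence on gauge conditions}

The gauge enters $D_f$ only through $F$. Since $a(\tau)$ is monotonic, every smooth positive $F$ with $F(0)=1$ is produced by a static gauge. Therefore,
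\begin{equation}
D=\inf_fD_f
\end{equation}
is the exact infimum of the left-hand side of (\ref{res1}) over all gauges and all semiclassical families. It depends only on the background and on the curve $u(\tau)$.

\subsection{The gauge and the state as a single angular variable}

Multiplying $Z$ by a constant phase, we can make $\zeta_1=-b$ with $b>0$. Then $\zeta=\zeta_0+\Gamma\zeta_1$ moves to the left along the line $\im\zeta=-1/2b$. We use the amplitude and phase representation, familiar from Milne's method \cite{Milne},
\[
F\zeta=we^{-i\theta},\qquad w>0,\qquad 0<\theta<\pi.
\]
Then $F=2bw\sin\theta$. From $\theta'=-\im(\bar\zeta\zeta')/|\zeta|^2$ and (\ref{Z}), we get
\begin{equation}
\label{theta}
\frac{d\theta}{ds}=\frac1{2w^2},\qquad
Z'=\frac{e^{-i\theta}}{\sin\theta}\,(wu\sin\theta)'.
\end{equation}

Conversely, take any smooth $\theta$ with values in $(0,\pi)$ and $\theta'>0$. Define $w$ by (\ref{theta}), put $F=2bw\sin\theta$ with $b$ fixed by $F(0)=1$, and put $\zeta=(\cot\theta-i)/2b$. Then $\zeta'=-b\Gamma'$, so these data are admissible. Thus, $D$ is the infimum of
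\[
\ell^2=\max_\tau\|Z\|^2
\]
over all such $\theta$ and all solutions $Z\perp\chi$ of (\ref{theta}).

The only trace of the positivity of the lapse function is that $\theta$ increases by less than $\pi$. This has a simple meaning. For the packets of Section 3.3, the variance of the scale factor in the linear approximation is $(\Delta a)^2=v^2w^2/M$. Therefore, in every gauge,
\begin{equation}
\label{SQL}
\int_0^T\frac{d\tau}{a\,(\Delta a)^2}=2M\left[\theta(T)-\theta(0)\right]<2\pi M.
\end{equation}
A gauge can focus the packet, but it cannot keep it arbitrarily narrow over the whole interval.

For what follows, define $K=(wu-e^{i\theta}Z)\sin\theta$. By (\ref{theta}),
\begin{equation}
\label{K}
wu=e^{i\theta}Z+\frac K{\sin\theta},\qquad \frac{dK}{d\theta}=-e^{2i\theta}Z.
\end{equation}

\subsection{A bound valid in all gauges}

We regard $Z$ as a function of $\theta$ and extend it by zero to $(0,\pi)$. On $(0,\pi/2)$, put
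\[
K_-(\theta)=-\int_0^\theta e^{2i\vartheta}Z\,d\vartheta,\qquad
X=e^{i\theta}Z+\frac{K_-}{\sin\theta}=-e^{-i\theta}\partial_\theta K_-+\frac{K_-}{\sin\theta}.
\]
Expanding the square, we find
\begin{equation}
\label{ident}
\|X\|^2=\|Z\|^2-\partial_\theta\left(\cot\theta\,\|K_-\|^2\right)-2\im\langle K_-,\partial_\theta K_-\rangle.
\end{equation}
The total derivative gives no contribution to the integral, because $K_-={\cal O}(\theta)$ and $\cot(\pi/2)=0$.

The integral of the last term does not change if $K_-$ is replaced by $\tilde K=K_--\frac12K_-(\pi/2)$. This function takes opposite values at the ends of the interval, so its Fourier frequencies are $\pm2,\pm6,\ldots$ Hence its $L^2$ norm is at most half that of $\partial_\theta\tilde K$, which equals that of $Z$. By the Schwarz inequality,
\begin{equation}
\label{Hardy}
\int_0^{\pi/2}\|X\|^2d\theta\le2\int_0^{\pi/2}\|Z\|^2d\theta\le\pi\ell^2.
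\end{equation}

By (\ref{K}), $K-K_-$ is a constant vector $K_1$, and $wu-X=K_1/\sin\theta$ lies on the ray $\mathbb R_+K_1$. So $w\dist(u,\mathbb R_+K_1)\le\|X\|$. Since $ds=2w^2d\theta$, the part of the history with $\theta<\pi/2$ satisfies
\[
\int\dist(u,\mathbb R_+K_1)^2\,ds\le2\pi\ell^2.
\]
The part with $\theta>\pi/2$ is treated in the same way, with $K_+=\int_\theta^\pi e^{2i\vartheta}Z\,d\vartheta$ and another constant vector $K_2$. Adding the two estimates, we obtain
\begin{equation}
\label{res2}
D\ge\frac1{4\pi}\inf_{\tau_*,K_1,K_2}
\left[\int_0^{\tau_*}\dist(u,\mathbb R_+K_1)^2\frac{d\tau}{av^2}
+\int_{\tau_*}^T\dist(u,\mathbb R_+K_2)^2\frac{d\tau}{av^2}\right].
\end{equation}
The right-hand side is computed from quantum field theory on the classical background alone.

Let us see when it is positive. One of the two intervals contains $J=[0,T/2]$ or $J=[T/2,T]$. The corresponding integral is not smaller than the second largest eigenvalue of the real-linear operator $\int_Ju\,\re\langle u,\cdot\rangle\,ds$. It is enough, then, to show that $u$ spans at least two real dimensions on every interval.

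Suppose that $m>0$ or some $k_j>0$, and consider
\[
O_1=3H_m+a\frac{\partial H_m}{\partial a}=\sum_jc_j\phi_j^2,\qquad c_j=2ak_j^2+3a^3m^2.
\]
We have $(U^\dagger O_1U)'=U^\dagger O_2U$, where
\[
O_2=\sum_j\left[\frac{c_j}{a^3}(\phi_j\pi_j+\pi_j\phi_j)+c_j'\phi_j^2\right].
\]
The vectors $PU^\dagger O_1U\chi$ and $PU^\dagger O_2U\chi$ are real combinations of $u$, $u'$ and $u''$. If they were dependent over the real numbers, $U\chi$ would be an eigenvector of a nontrivial real combination $O=\alpha_1O_1+\alpha_2O_2$. The expectation value of
\[
i[O,O_1]=\frac{4\alpha_2}{a^3}\sum_jc_j^2\phi_j^2
\]
would then vanish, which forces $\alpha_2=0$. But $O_1$ is multiplication by a nonconstant polynomial and has no eigenvectors. So the two vectors are independent, and $D>0$.

In the remaining case, $m=0$ and all $k_j=0$, we have $u=a^{-3}u_0$ with a constant $u_0\ne0$. Here $D_f=0$ only if $F\propto a^3$, and for $f=a^3$ the variables in (\ref{SE}) separate exactly. We have arrived at the second result:
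\begin{quote}
{\it The constant $D$ satisfies the bound (\ref{res2}). It is positive for every background (\ref{bg}) and every Schwartz state $\chi$, unless the field is massless and homogeneous. For such a field, $D_f$ is positive in every static gauge except those with $f\propto a^3$ along the background.}
\end{quote}

\subsection{The exact optimum for short wave modes}

Let $\eta$ be conformal time, $d\eta=d\tau/a$. We write the mode functions as $x_j/a$, where
\[
\partial_\eta^2x_j+(k_j^2+q)x_j=0,\qquad q=a^2m^2-\frac{\partial_\eta^2a}a.
\]
Put $\partial_\eta x_j/x_j=-ik_j+\sigma_j$. We take $\chi$ to be a vacuum state with $\sigma_j={\cal O}(1/k_j)$ at $\tau=0$. The Bunch -- Davies vacuum is an example. The equation $\partial_\eta\sigma_j=2ik_j\sigma_j-\sigma_j^2-q$, after an integration by parts in the term with $q$, shows that $\sigma_j={\cal O}(1/k_j)$ on the whole interval. Hence $x_j=(2k_j)^{-1/2}e^{-ik_j\eta}(1+{\cal O}(1/k_j))$.

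The operator $H_I$ creates a pair of quanta in one mode, so that $u=\sum_j\bar u_j|2_j\rangle$, with
\[
u_j=\frac{(\partial_\eta x_j-vx_j)^2+(k_j^2+a^2m^2)x_j^2}{\sqrt2\,a}
=\frac{iv}{\sqrt2\,a}\,e^{-2ik_j\eta}\left(1+{\cal O}(1/k_j)\right).
\]
Thus, when all $k_j\to\infty$, we have, uniformly in $\tau$,
\begin{equation}
\label{osc}
\|u\|\to A=\sqrt{\frac n2}\,\frac va,\qquad \int_0^\tau u\,d\tau\to0.
\end{equation}
We shall use only (\ref{osc}) to prove that
\begin{equation}
\label{limD}
D\to\frac I{2\pi},\qquad I=\int_0^TA^2\,ds=\frac n2\int_0^T\frac{d\tau}{a^3}.
\end{equation}

For the upper bound, fix a small $\delta>0$ and take
\begin{equation}
\label{opt}
\theta(\tau)=\delta+\frac{\pi-2\delta}I\int_0^\tau A^2\,ds.
\end{equation}
Then $w^2A^2=I/(2\pi-4\delta)$. Equation (\ref{theta}) has the solution
\[
Z=e^{-i\theta}wu+\int_0^\tau\frac{wu\,\theta'}{\sin\theta}\,d\tau.
\]
The integral tends to zero by (\ref{osc}) and an integration by parts. Therefore, $\ell^2\to I/(2\pi-4\delta)$, and $\limsup D\le I/2\pi$. The corresponding gauge is $N\propto(a/v)\sin\theta$.

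For the lower bound we must allow $\theta$ to depend on the wave numbers, since a gauge could be in resonance with the modes. Choose $\theta$ and $Z$ with $\ell^2\le D+o(1)$, so that $\ell$ is bounded, and again fix a small $\delta>0$. Let $\tau\in[\delta,T-\delta]$, and suppose first that $\theta(\tau)\le\pi/2$. For any $\tau_1\in[0,\delta]$, Eq.~(\ref{K}) gives
\[
\left\|(wu\sin\theta)(\tau_1)-K(\tau)\right\|
\le\ell\sin\theta(\tau_1)+\ell\left[\theta(\tau)-\theta(\tau_1)\right]\le\ell\,\theta(\tau).
\]
The mean value of $u/\|u\|$ over $[0,\delta]$ tends to zero. So we can choose $\tau_1$ at which $\re\langle u,K(\tau)\rangle\le\frac12\|u\|\|K(\tau)\|$. At this point the left-hand side is at least $\frac{\sqrt3}2\|K(\tau)\|$. Since $\theta\le\frac\pi2\sin\theta$ and $\pi/\sqrt3<2$, it follows that
\begin{equation}
\label{Kbound}
\|K\|\le2\ell\sin\theta,\qquad w\|u\|\le3\ell\qquad(\delta\le\tau\le T-\delta).
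\end{equation}
If $\theta(\tau)\ge\pi/2$, the same argument applies with $\tau_1\in[T-\delta,T]$ and with $\pi-\theta$ in place of $\theta$.

By (\ref{theta}) and (\ref{Kbound}), $d\theta/ds\ge\|u\|^2/18\ell^2$ on this interval. Hence, on $J=[2\delta,T-2\delta]$, the angle stays away from $0$ and $\pi$ uniformly in the wave numbers. Together with (\ref{K}) and (\ref{Kbound}), this shows that $K/\sin\theta$ is uniformly bounded and has uniformly bounded total variation on $J$. Integrating by parts and using (\ref{osc}), we get
\[
\int_JA\,\frac{\re\langle u,K\rangle}{\sin\theta}\,ds\to0.
\]
Now take the real part of the inner product of the first equation (\ref{K}) with $Au$, and integrate over $J$. With $I_J=\int_JA^2ds$, this gives
\[
\int_JwA^3\,ds\le\ell I_J+o(1).
\]
Finally, $\int w^{-2}ds<2\pi$ by (\ref{theta}), and the H\"older inequality yields
\[
I_J^3\le\left(\int_JwA^3\,ds\right)^2\int_J\frac{ds}{w^2}\le2\pi\left(\ell I_J+o(1)\right)^2.
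\]
Thus $\liminf D\ge I_J/2\pi$, and $\delta\to0$ completes the proof of (\ref{limD}). Substituting (\ref{M}), we obtain the third result:
\begin{quote}
{\it For $n$ modes in the vacuum state and $k_j\to\infty$, the smallest value of $\max_t\cE$ in the order $1/M$, over all gauges $N=f(a,t)$ and all semiclassical families, is
\begin{equation}
\label{res3}
\frac DM\to\frac n{4\pi M}\int_0^T\frac{d\tau}{a^3}=\frac{nG}3\int_0^T\frac{d\tau}{{\rm Vol}(\tau)}.
\end{equation}
It is approached in the static gauges defined by (\ref{opt}) as $\delta\to0$.}
\end{quote}
Restoring $\hbar$ and $c$ gives (\ref{main}).

\section{Discussion and conclusions}

It was found in \cite{AKKS} that different assumptions lead to different corrected equations for matter. We have shown that, in a theory with a reference frame, no choice of assumptions gives a wave function of matter at the time $t$ which is accurate through the order $1/M$, apart from the one separable case. By (\ref{E}) and (\ref{res1}), its error for some observable of unit norm is at least $(D_f+o(1))/M$ at some moment. This is the order of the corrections themselves. The argument does not depend on the operator ordering or on the boundary conditions at $a=0$, and it applies to the massive homogeneous field of \cite{AKKS} on any expanding background.

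The corrected equations of \cite{MM,AKKS} contain derivatives with respect to $a$, and they may be read as equations for a function of $a$, $\phi$ and $t$. Our results do not forbid this reading. They show that such a function does not become the state of matter, to the required accuracy, upon the substitution $a=a(t)$.

The results also restrict the adiabatic assumption of \cite{MM}. Suppose that $\Psi=\psi(a,t)\chi(a,\phi,t)$, where $\chi$ is normalized for each $a$, $\|\partial\chi/\partial a\|={\cal O}(1/M)$ uniformly, and the variance of $a$ is bounded. Replacing $a$ in $\chi$ by its mean value, we would get $\cE={\cal O}(M^{-2})$. So this assumption cannot hold for a normalizable semiclassical family when $D_f>0$. This includes the massless homogeneous field in the gauge $N=1$.

We have also obtained a difference between the approaches which survives every choice of $f$. In the Wheeler -- DeWitt approach, matter at a given reading of the geometrical clock is in a pure state and evolves unitarily in the order $1/M$ \cite{CK}. At a given reading of the clock of a reference frame, it loses purity by at least the amount found above. For exponential expansion with the Hubble parameter $H_0$, Eq.~(\ref{res3}) gives
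\[
\frac{nG}{9H_0{\rm Vol}(0)}\left(1-e^{-3H_0T}\right).
\]
If ${\rm Vol}(0)=H_0^{-3}$, this is of the order $GH_0^2$ per mode, like the corrections to the power spectrum in \cite{CK}. We make no claim that so small an effect can be observed. Note also that the difference concerns predictions made for a given $t$. If $a$ is specified as well, the conditional state is pure in both approaches.

Let us list the limitations. The metric is exactly isotropic, the number of modes is finite, and the interval contains no turning point. The limit $M\to\infty$ is taken first, at a fixed gauge and fixed wave numbers, so (\ref{res3}) must not be summed over an unbounded set of modes. Matter is defined by the variables $\phi_j$, as in \cite{AKKS}, and a redefinition involving the gravitational variables would change the subsystem. Gauge functions depending on momenta or on matter fields are not covered. Finally, the classical background is assumed in condition 1, so nothing here explains the origin of spacetime. It remains to be seen whether a bound like (\ref{SQL}) survives in anisotropic and inhomogeneous models, where the kinetic term of gravity is indefinite.

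\end{document}
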